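\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\KK}{\mathcal K}
\newcommand{\Rad}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Optimal stability results]{Optimal stability results for maximal sections \\ of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Makai, Martini, and \'Odor proved that a convex body in $\R^n$ is origin-symmetric if each of its central hyperplane sections is largest among the sections parallel to it. We find the optimal order of stability in this theorem in every dimension, improving estimates of Stephen and Yaskin. If the central sections are maximal up to a factor $1+\varepsilon$, then the deviation from symmetry is at most of order $\varepsilon^{1/2}$ for $n=2$, $\varepsilon^{1/2}\log^{3/2}(1/\varepsilon)$ for $n=3$, and $\varepsilon^{1/(2n-4)}$ for $n\ge4$, with constants depending only on $n$. We also find the optimal order when the maximal sections pass near the origin, and the optimal stability exponent in a theorem of Koldobsky and Shane.
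\end{abstract}

\maketitle

\section{Introduction}

In this paper, a {\it convex body} is a compact convex subset of $\R^n$, $n\ge2$, having the origin as an interior point. It is {\it origin-symmetric} when $K=-K$. We write $B$ for the Euclidean unit ball, and $\KK(r,R)$ for the class of convex bodies with $rB\subset K\subset RB$. The {\it radial function} of $K$ and the {\it radial metric} are
\[
\rho_K(\xi)=\max\{a\ge0: a\xi\in K\},\qquad \rho(K,L)=\max_{\xi\in S^{n-1}}|\rho_K(\xi)-\rho_L(\xi)|.
\]
For $\xi\in S^{n-1}$, the volumes of the sections orthogonal to $\xi$ are recorded by the {\it parallel section function}
\[
A_{K,\xi}(t)=\vol_{n-1}\big(K\cap(\xi^\perp+t\xi)\big),\qquad t\in\R .
\]
Lutwak's {\it intersection body} $IK$ \cite{L} and Martini's {\it cross-section body} $CK$ \cite{Ma} are the star bodies given by
\[
\rho_{IK}(\xi)=A_{K,\xi}(0),\qquad \rho_{CK}(\xi)=\max_{t\in\R}A_{K,\xi}(t).
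\]

We always have $IK\subset CK$, and by Brunn's theorem the two bodies coincide when $K=-K$. Makai, Martini and \'Odor \cite{MMO} showed that they coincide in no other case; the planar statement goes back to Hammer \cite{H}. A quantitative form was obtained by Stephen and Yaskin \cite{SY}.

\begin{theorem}[Stephen and Yaskin]\label{SYthm}
If $K\in\KK(r,R)$ and $\rho(CK,IK)\le\varepsilon$, where $\varepsilon$ is small enough in terms of $r$, then
\[
\rho(K,-K)\le C(n,r,R)\,\varepsilon^q,\qquad q=
\begin{cases}
\frac12&\mbox{ if } n=2,\\
\frac1{2(n+1)}&\mbox{ if } n=3,4,\\
\frac1{(n-2)(n+1)}&\mbox{ if } n\ge5.
\end{cases}
\]
\end{theorem}

To our knowledge, these exponents have not been improved. Our aim is to determine the true order of stability. Put $\ell(\varepsilon)=\log(e+1/\varepsilon)$ and
\[
\Omega_n(\varepsilon)=
\begin{cases}
\varepsilon^{1/2}&\mbox{ if } n=2,\\
\varepsilon^{1/2}\,\ell(\varepsilon)^{3/2}&\mbox{ if } n=3,\\
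\varepsilon^{1/(2n-4)}&\mbox{ if } n\ge4.
\end{cases}
\]
The first assertion of our main result is invariant under linear maps, and involves no inner or outer radius.

\begin{theorem}\label{Main}
There are constants $\varepsilon_0(n),C(n)>0$ with the following properties.
\begin{itemize}
\item[(i)] If $K$ is a convex body in $\R^n$ and $CK\subset(1+\varepsilon)IK$ for some $0<\varepsilon\le\varepsilon_0(n)$, then
\[
-K\subset\big(1+C(n)\,\Omega_n(\varepsilon)\big)K .
\]
\item[(ii)] If $K\in\KK(r,R)$ and $\rho(CK,IK)\le\varepsilon$ for some $\varepsilon>0$, then
\[
\rho(K,-K)\le C(n)\,R\;\Omega_n\big(\varepsilon/r^{n-1}\big).
\]
\end{itemize}
\end{theorem}

Thus the exponent $1/8$ in $\R^3$ becomes $1/2$ up to a logarithm, and for $n\ge4$ the exponent of Theorem \ref{SYthm} is multiplied by $(n+1)/2$. Part (i) also gives an estimate for lower-dimensional sections which is independent of the ambient dimension.

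\begin{corollary}\label{Cor}
Let $1\le k\le n-1$ and $0<\varepsilon\le\varepsilon_0(k+1)$. Suppose that a convex body $K\subset\R^n$ satisfies
\[
\vol_k\big(K\cap(H+x)\big)\le(1+\varepsilon)\,\vol_k(K\cap H)
\]
for all $k$-dimensional subspaces $H$ and all $x\in\R^n$. Then
\[
-K\subset\big(1+C(k+1)\,\Omega_{k+1}(\varepsilon)\big)K.
\]
\end{corollary}

One may control the position of the maximal sections instead of their volume. Under such a hypothesis, Corollary 3 of \cite{SY} gives the exponents of Theorem \ref{SYthm} again. The correct order turns out to be
\[
\Lambda_n(\tau)=
\begin{cases}
\tau&\mbox{ if } n=2,\\
\tau\,\ell(\tau)^{2}&\mbox{ if } n=3,\\
\tau^{1/(n-2)}&\mbox{ if } n\ge4.
\end{cases}
\]

\begin{theorem}\label{Position}
Let $K\in\KK(r,R)$ and $\tau>0$. If every $A_{K,\xi}$ has a point of maximum in $[-\tau,\tau]$, then
\[
\rho(K,-K)\le C(n,r,R)\,\Lambda_n(\tau).
\]
\end{theorem}

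Neither $\Omega_n$ nor $\Lambda_n$ can be replaced by a function of smaller order, even for smooth bodies close to a ball. In particular, the logarithmic factors in $\R^3$ are necessary. Here $K$ is called {\it $m$-smooth} if $\rho_K\in C^m(S^{n-1})$, and {\it smooth} if this holds for all $m$.

\begin{theorem}\label{Sharp}
Let $n\ge2$ and $0<r<R$. There is $c=c(n,r,R)>0$ such that the following holds for all sufficiently small $\varepsilon,\tau>0$.
\begin{itemize}
\item[(i)] Some smooth body of revolution $K\in\KK(r,R)$ satisfies $\rho(CK,IK)\le\varepsilon$ and $\rho(K,-K)\ge c\,\Omega_n(\varepsilon)$.
\item[(ii)] Some smooth body of revolution $K\in\KK(r,R)$ satisfies the hypothesis of Theorem \ref{Position} and $\rho(K,-K)\ge c\,\Lambda_n(\tau)$.
\end{itemize}
\end{theorem}

\begin{remark}
The same examples show that the order in Corollary \ref{Cor} is optimal for all $k$ and $n$; see Section 4.
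\end{remark}

The lemmas behind these results are collected in Section 3, and the theorems are deduced in Section 4. From \cite{SY} we take the idea of controlling $A'_{K,\xi}(0)$ through Brunn's theorem and an average of second derivatives over $\xi$, and then returning to $K$ by a Fourier transform formula of Ryabogin and Yaskin \cite{RY}. In \cite{SY} this is done in $L^2(S^{n-1})$. We work instead with one direction $u$ at a time. After smoothing, $\rho_K(u)-\rho_K(-u)$ is bounded by an integral of $|A'_{K,\xi}(0)|$ against a kernel which is largest near the equator $u^\perp$. (Smoothing before inversion is a standard device in stability problems; see \cite{BL}.) The main new step is Lemma \ref{belt}, a bound for the averages of second differences of $A_{K,\xi}$ over arbitrarily thin belts around $u^\perp$. Our examples are spindles whose two tips are rounded off in different ways. Smooth bodies of revolution near the ball were used for another problem on maximal sections in \cite{GRYZ}.

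The pointwise approach also applies to the second problem studied in \cite{SY}. Koldobsky and Shane \cite{KS} proved that, for a non-integer $p\in(-1,n-1)$, a sufficiently smooth convex body is determined by the fractional derivatives $A^{(p)}_{K,\xi}(0)$. Theorem 5 of \cite{SY} gives stability with exponent $\frac2{n+1}$ if $n\le2p+2$, and $\frac4{(n-2p)(n+1)}$ otherwise. The exponent below is larger in all cases.

\begin{theorem}\label{Fractional}
Let $p\in(-1,n-1)$ be a non-integer, let $m>p$ be an integer, and let $K,L\in\KK(r,R)$ be $m$-smooth. If $0<\varepsilon<1$ and $\big|A^{(p)}_{K,\xi}(0)-A^{(p)}_{L,\xi}(0)\big|\le\varepsilon$ for all $\xi\in S^{n-1}$, then
\[
\rho(K,L)\le C(n,p,r,R)\,\varepsilon^q,\qquad q=\min\Big\{1,\frac1{n-1-p}\Big\}.
\]
When $r<R$, the statement is false for every larger $q$.
\end{theorem}

\section{Preliminaries}

The letters $C,c$ stand for positive constants that may change from line to line. Unless stated otherwise, they depend only on $n,r,R$, and on the exponents $p,\beta$ when these are present. Spheres carry their non-normalized measure, which is the counting measure on $S^0$. We write $x=(x',x_n)\in\R^{n-1}\times\R$ and
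\[
M_sx=(x',sx_n),\qquad s>0 .
\]

We refer to \cite{S} for standard facts about convex bodies. For $K\in\KK(r,R)$, the {\it Minkowski functional} $\|x\|_K=\min\{a\ge0:x\in aK\}$ is $r^{-1}$-Lipschitz and lies between $|x|/R$ and $|x|/r$. Hence $\rho_K=\|\cdot\|_K^{-1}$ is $C$-Lipschitz on $S^{n-1}$. By Brunn's theorem, $A_{K,\xi}^{1/(n-1)}$ is concave on its support. In particular, $A_{K,\xi}$ is unimodal. Note also that $A_{K,-\xi}(t)=A_{-K,\xi}(t)=A_{K,\xi}(-t)$.

Suppose that $K\in\KK(r,R)$ is smooth, and fix $\xi$. For $|t|<r$ and $\theta\in S^{n-1}\cap\xi^\perp$, define $y=y_K(t,\theta)>0$ by $t\xi+y\theta\in\partial K$. This function is smooth by the Implicit Function Theorem, and
\begin{equation}\label{polar}
A_{K,\xi}(t)=\frac1{n-1}\int_{S^{n-1}\cap\xi^\perp}y_K(t,\theta)^{n-1}\,d\theta .
\end{equation}
Differentiating $\|t\xi+y\theta\|_K=1$ gives $y_t(0,\theta)=\langle\nabla_o\rho_K(\theta),\xi\rangle/\rho_K(\theta)$, where $\nabla_o$ is the spherical gradient. Therefore
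\begin{equation}\label{first}
A'_{K,\xi}(0)=\int_{S^{n-1}\cap\xi^\perp}\rho_K^{n-3}(\theta)\,\langle\nabla_o\rho_K(\theta),\xi\rangle\,d\theta .
\end{equation}

Let $h$ be a bounded, compactly supported function on $\R$ which is $C^m$ near zero, and let $p\in(-1,m)$ be a non-integer. The {\it fractional derivative} $h^{(p)}(0)$ is given by
\begin{equation}\label{fracdef}
\begin{split}
\Gamma(-p)\,h^{(p)}(0)={}&\int_0^\eta t^{-1-p}\Big(h(-t)-\sum_{k=0}^{m-1}\frac{h^{(k)}(0)}{k!}(-t)^k\Big)dt\\
&+\int_\eta^\infty t^{-1-p}h(-t)\,dt+\sum_{k=0}^{m-1}\frac{(-1)^kh^{(k)}(0)\,\eta^{k-p}}{k!\,(k-p)},
\end{split}
\end{equation}
where the right side does not depend on $\eta>0$.

We use the Fourier transform $\widehat\phi(z)=\int\phi(x)e^{-i\langle x,z\rangle}dx$, extended to tempered distributions. Let $K$ be smooth, $-1<p<n-1$, and $\beta=n-1-p$. The Fourier transform of $\|x\|_K^{-\beta}$ is then a locally integrable function $G_K$, smooth away from the origin and homogeneous of degree $\beta-n$; see \cite{GYY}. The formula of Ryabogin and Yaskin \cite{RY}, in the normalization of \cite[equation (2)]{SY}, reads
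\begin{equation}\label{RYformula}
2\pi\beta\,A^{(p)}_{K,\xi}(0)=e^{ip\pi/2}G_K(\xi)+e^{-ip\pi/2}G_K(-\xi),\qquad\xi\in S^{n-1}.
\end{equation}
For integer $p$, the derivative on the left is the ordinary one.

Reduction to smooth bodies is provided by \cite[Lemma 8]{SY}, which we need in the following form. The case $m=0$ covers all convex bodies.

\begin{lemma}\label{approx}
Let $m\ge0$, and let $K\in\KK(r,R)$ be $m$-smooth. There are smooth bodies $K_j\in\KK(r/2,2R)$ with $\rho(K_j,K)\to0$ such that
\[
A_{K_j,\xi}(t)\to A_{K,\xi}(t)\qquad\mbox{and}\qquad A^{(p)}_{K_j,\xi}(0)\to A^{(p)}_{K,\xi}(0)
\]
uniformly in $\xi\in S^{n-1}$ and $|t|\le r/4$, for each $-1<p\le m$.
\end{lemma}

Finally, the {\it Radon transform} of a bounded, compactly supported Borel function $g$ on $\R^n$ is
\[
\Rad g(w,t)=\frac1{|w|}\int_{\{\langle x,w\rangle=t\}}g(x)\,dx,\qquad w\ne0,\ t\in\R .
\]
As a function of $t$, it is the density of the image of $g(x)\,dx$ under $x\mapsto\langle x,w\rangle$. It satisfies $\Rad g(w,t)=|w|^{-1}\Rad g(w/|w|,t/|w|)$.

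\section{Auxiliary Results}

The hypotheses of Theorems \ref{Main} and \ref{Position} will both be used through the quantity
\[
E_K(t)=\sup_{\xi\in S^{n-1}}\max\big\{A_{K,\xi}(2t)-A_{K,\xi}(t),\,0\big\},\qquad t>0 .
\]

\begin{lemma}\label{onedim}
There is a constant $C_0=C_0(n,r,R)$ such that, for every smooth $K\in\KK(r,R)$ and every $\xi\in S^{n-1}$, the function
\[
Q_\xi(t)=2A_{K,\xi}(0)-A_{K,\xi}(t)-A_{K,\xi}(-t)+2C_0t^2
\]
is non-negative and non-decreasing on $[0,r/2]$, and
\[
t\,|A'_{K,\xi}(0)|\le E_K(t)+Q_\xi(2t),\qquad 0<t\le r/4 .
\]
\end{lemma}

\begin{proof}
The function $g=A_{K,\xi}^{1/(n-1)}$ is concave on $[-r,r]$, with $0\le g\le C$. On $[-r/2,r/2]$ we thus have $|g'|\le C$, and
\[
A''_{K,\xi}\le(n-1)(n-2)\,g^{n-3}(g')^2\le2C_0
\]
for a suitable $C_0>0$. So $a(t)=A_{K,\xi}(t)-C_0t^2$ is concave on this interval, and $b(t)=a(0)+a'(0)t-a(t)$ is convex and non-negative. The first claim follows because $Q_\xi(t)=b(t)+b(-t)$ is even and convex. Moreover,
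\[
tA'_{K,\xi}(0)=a(2t)-a(t)+b(2t)-b(t)\le E_K(t)+Q_\xi(2t).
\]
Replacing $\xi$ by $-\xi$ changes the sign of the left side and preserves the right side.
\end{proof}

The next lemma is the central estimate. For $u\in S^{n-1}$ and $0<s\le1$, consider the belt
\[
Z(u,s)=\{\xi\in S^{n-1}:|\langle\xi,u\rangle|\le s\}.
\]

\begin{lemma}\label{belt}
Let $K\in\KK(r,R)$ be smooth, and let $0<t\le r/8$. Then $\int_{S^{n-1}}Q_\xi(t)\,d\xi\le Ct^2$. Furthermore, for all $u\in S^{n-1}$ and $0<s\le1$,
\[
\frac1s\int_{Z(u,s)}Q_\xi(t)\,d\xi\le
\begin{cases}
C\,t^2\,\ell(s)&\mbox{ if } n=3,\\
C\,t^2&\mbox{ if } n\ge4 .
\end{cases}
\]
\end{lemma}

\begin{proof}
Assume $u=e_n$, and write $M=M_s$, $Z=Z(e_n,s)$. It is enough to consider $s\le1/2$ and $s=1$; the latter case is the first claim, and we allow $n=2$ in it.

We fix a smooth, even, compactly supported function $\varphi\ge0$ on $\R^n$ for each of the two cases. For $s\le1/2$, let $\varphi$ vanish on $\{|z'|\le1/4\}$ and equal $1$ on $\{1/3\le|z'|\le1,\ |z_n|\le1\}$. For $s=1$, let $\varphi$ vanish on $\{|z|\le1/4\}$ and equal $1$ on $\{1/2\le|z|\le1\}$. In both cases, $|Mz|\ge1/4$ on the support of $\varphi$, and $\varphi\circ M^{-1}=1$ on
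\[
W=\{\lambda\xi:\ \xi\in Z,\ 1/2\le\lambda\le1\}.
\]
Define
\[
J=\int_{\R^n}\frac{\varphi(z)}{|Mz|}\,Q_{Mz/|Mz|}\Big(\frac t{|Mz|}\Big)\,dz .
\]
The argument of $Q$ is at most $r/2$. Substituting $w=Mz$, and using the positivity and monotonicity of $Q$, we get
\begin{equation}\label{Jlower}
J\ge\frac1s\int_WQ_{w/|w|}(t)\,dw\ge\frac cs\int_ZQ_\xi(t)\,d\xi .
\end{equation}

For an upper bound on $J$, we compare $K$ with the two centred balls whose boundaries meet $\partial K$ on the $x_n$-axis. Let $a=\rho_K(e_n)$, $b=\rho_K(-e_n)$, and
\[
g=\one_K+\one_{-K}-\one_{aB}-\one_{bB}.
\]
This function is even and vanishes outside $\{r\le|x|\le R\}$. For $|v|\le r/2$, the parallel section functions of the two balls at $v$ differ from their values at zero by at most $Cv^2$. Hence, for $|w|\ge1/4$,
\begin{equation}\label{compare}
\frac1{|w|}Q_{w/|w|}\Big(\frac t{|w|}\Big)\le\Rad g(w,0)-\Rad g(w,t)+Ct^2 .
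\end{equation}
Next, for $|v|\le r/8$,
\begin{equation}\label{dual}
\int_{\R^n}\varphi(z)\,\Rad g(Mz,v)\,dz=\int_{\R^n}g(x)\,\Rad\varphi(Mx,v)\,dx .
\end{equation}
Indeed, both sides are continuous in this range, and both are densities of the image of $g(x)\varphi(z)\,dx\,dz$ under the map $(x,z)\mapsto\langle x,Mz\rangle=\langle Mx,z\rangle$.

Because $\varphi$ is smooth and even, $\Rad\varphi(w,v)$ is even in $v$, and by homogeneity $|\partial_v^2\Rad\varphi(w,v)|\le C|w|^{-3}$. Together with (\ref{compare}) and (\ref{dual}), this gives
\[
J\le Ct^2\Big(1+\int_{\R^n}\frac{|g(x)|}{|Mx|^3}\,dx\Big).
\]
If $\theta\in S^{n-1}$ and $\theta_n\ge0$, then $|\theta-e_n|\le\sqrt2\,|\theta'|$, so the Lipschitz property of $\rho_K$ yields
\[
\int_0^\infty|g(\lambda\theta)|\,d\lambda\le|\rho_K(\theta)-a|+|\rho_K(-\theta)-b|\le C|\theta'| .
\]
As $g$ is even, the integral is at most $C|\theta'|$ for $\theta_n<0$ too. Since $|M\theta|\ge\max\{|\theta'|,s\}$, integration in polar coordinates gives
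\[
\int_{\R^n}\frac{|g(x)|}{|Mx|^3}\,dx\le C\int_{S^{n-1}}\frac{d\theta}{\max\{|\theta'|,s\}^2}
\le C\int_0^{\pi/2}\frac{\sin^{n-2}\alpha}{\max\{\sin\alpha,s\}^2}\,d\alpha .
\]
The last integral is bounded if $s=1$ or $n\ge4$, and is at most $C\ell(s)$ if $n=3$. Now apply (\ref{Jlower}).
\end{proof}

We turn to the recovery of radial functions from the Fourier transform.

\begin{lemma}\label{inversion}
Let $K,L\in\KK(r,R)$ be smooth, let $0<\beta<n$, and put $F(x)=\|x\|_K^{-\beta}-\|x\|_L^{-\beta}$. For all $u\in S^{n-1}$ and $0<s\le1$,
\[
|\rho_K(u)-\rho_L(u)|\le Cs+C\int_{S^{n-1}}\frac{|\widehat F(\xi)|}{(s+|\langle u,\xi\rangle|)^{\beta}}\,d\xi .
\]
\end{lemma}

\begin{proof}
The function $F$ is $C$-Lipschitz on $u+\frac12B$, and $|F(x)|\le C|x|^{-\beta}$. Consequently,
\[
|F(x)-F(u)|\le C|x-u|+C|x|^{-\beta}\one_{\frac12B}(x),\qquad x\ne0 .
\]
Let $\psi_s(x)=(2\pi s^2)^{-n/2}e^{-|x|^2/(2s^2)}$. For $|x|\le1/2$ we have $\psi_s(u-x)\le Cs^{-n}e^{-1/(8s^2)}\le Cs$. Therefore
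\begin{equation}\label{smoothing}
|F*\psi_s(u)-F(u)|\le Cs .
\end{equation}
By Fourier inversion and the homogeneity of $\widehat F$,
\[
F*\psi_s(u)=\frac1{(2\pi)^n}\int_{S^{n-1}}\widehat F(\xi)\,k(\langle u,\xi\rangle)\,d\xi,
\]
where
\[
k(a)=\int_0^\infty\lambda^{\beta-1}e^{-s^2\lambda^2/2+ia\lambda}\,d\lambda .
\]
Cauchy's theorem allows us to integrate along the ray $\arg\lambda=\pi/8$ if $a\ge0$, and along $\arg\lambda=-\pi/8$ if $a<0$. Thus
\[
|k(a)|\le\int_0^\infty\lambda^{\beta-1}e^{-c(s^2\lambda^2+|a|\lambda)}\,d\lambda\le C\min\{s^{-\beta},|a|^{-\beta}\}\le\frac C{(s+|a|)^\beta}.
\]
It remains to use (\ref{smoothing}) and $|F(u)|=|\rho_K^\beta(u)-\rho_L^\beta(u)|\ge c\,|\rho_K(u)-\rho_L(u)|$.
\end{proof}

The three preceding lemmas combine into an inequality valid for all convex bodies.

\begin{lemma}\label{key}
Let $K\in\KK(r,R)$, $0<t\le r/32$ and $0<s\le1$. Then
\[
\rho(K,-K)\le C\cdot
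\begin{cases}
t^{-1}E_K(t)+t&\mbox{ if } n=2,\\
s+\ell(s)\,t^{-1}E_K(t)+\ell(s)^2\,t&\mbox{ if } n=3,\\
s+s^{3-n}\big(t^{-1}E_K(t)+t\big)&\mbox{ if } n\ge4 .
\end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma \ref{approx}, it suffices to prove this for smooth $K$ and $t\le r/16$.

For $n=2$ we argue as in \cite{SY}. Regard $\rho_K$ as a function of the polar angle, and let $h(\alpha)=\log\rho_K(\alpha)-\log\rho_K(\alpha+\pi)$. Formula (\ref{first}) says that $h'(\alpha)=A'_{K,\xi}(0)$ for $\xi=(-\sin\alpha,\cos\alpha)$. Since $h(\alpha+\pi)=-h(\alpha)$, the function $h$ has a zero. By Lemmas \ref{onedim} and \ref{belt},
\[
\rho(K,-K)\le R\max|h|\le R\int_{S^1}|A'_{K,\xi}(0)|\,d\xi\le C\big(t^{-1}E_K(t)+t\big).
\]

For $n\ge3$, apply Lemma \ref{inversion} with $L=-K$ and $\beta=n-2$. Formula (\ref{RYformula}) with $p=1$ gives
\[
|\widehat F(\xi)|=|G_K(\xi)-G_K(-\xi)|=2\pi(n-2)\,|A'_{K,\xi}(0)| .
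\]
Let $s_j=\min\{2^js,1\}$ for $0\le j\le\lceil\log_2(1/s)\rceil$. Then
\[
(s+|\langle u,\xi\rangle|)^{2-n}\le C\sum_js_j^{2-n}\,\one_{Z(u,s_j)}(\xi).
\]
The belt $Z(u,s_j)$ has measure at most $Cs_j$. So Lemmas \ref{onedim} and \ref{belt} give
\[
\int_{Z(u,s_j)}|A'_{K,\xi}(0)|\,d\xi\le Cs_j\big(t^{-1}E_K(t)+\nu t\big),
\]
where $\nu=\ell(s)$ if $n=3$, and $\nu=1$ if $n\ge4$. Hence
\[
|\rho_K(u)-\rho_K(-u)|\le Cs+C\big(t^{-1}E_K(t)+\nu t\big)\sum_js_j^{3-n}.
\]
The sum is at most $C\ell(s)$ if $n=3$, and at most $Cs^{3-n}$ if $n\ge4$.
\end{proof}

The following lemma will remove the dependence on $r$ and $R$.

\begin{lemma}\label{John}
There is $\delta=\delta(n)>0$ such that every convex body $K\subset\R^n$ with $CK\subset(1+\delta)IK$ has a linear image in $\KK(\delta,2n)$.
\end{lemma}

\begin{proof}
An invertible linear map multiplies the volumes of parallel sections by a common factor, so it preserves the hypothesis. By John's theorem we may assume that $z+B\subset K\subset z+nB$ for some $z$. As $0\in K$, we have $K\subset2nB$. We must show that $\delta B\subset K$ if $\delta$ is small.

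If this fails for $\delta=1/j$, $j=1,2,\ldots$, then after rotations we obtain convex bodies $K_j\subset2nB\cap\{x_1\ge-1/j\}$, each containing a unit ball, with $CK_j\subset(1+1/j)IK_j$. Passing to a subsequence, we may assume that they converge to a compact convex set $K_\infty\subset\{x_1\ge0\}$ with non-empty interior.

Let $n\ge3$, and put $\Psi_K(z)=\int_K|x-z|^{-1}dx$. Polar coordinates centred at $z$ show that
\[
\Psi_K(z)=c(n)\int_{S^{n-1}}A_{K,\xi}(\langle z,\xi\rangle)\,d\xi .
\]
Hence $\Psi_{K_j}(z)\le(1+1/j)\Psi_{K_j}(0)$ for every $z$, and by dominated convergence $\Psi_{K_\infty}$ is maximal at the origin. However, $\nabla|x|^{-1}$ is locally integrable, so $\Psi_{K_\infty}$ is $C^1$, with $\partial_1\Psi_{K_\infty}(0)=\int_{K_\infty}x_1|x|^{-3}dx>0$. This is a contradiction.

Let $n=2$. The longest chord of $K_j$ parallel to $\theta$ has length $\rho_{K_j-K_j}(\theta)$, which is therefore at most $(1+1/j)(\rho_{K_j}(\theta)+\rho_{K_j}(-\theta))$. By the Brunn--Minkowski inequality,
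\begin{align*}
4\,\vol_2(K_j)&\le\vol_2(K_j-K_j)\\
&\le(1+1/j)^2\Big(2\,\vol_2(K_j)+\int_{S^1}\rho_{K_j}(\theta)\rho_{K_j}(-\theta)\,d\theta\Big).
\end{align*}
The integrand is at most $\min\{16,\,4/(j|\theta_1|)\}$, so the integral tends to zero. This contradicts $\vol_2(K_j)\ge\pi$.
\end{proof}

We end this section by constructing the bodies that show optimality. Fix $0<\gamma\le1/(8\sqrt n)$. Whenever we discuss these bodies, constants may depend on $\gamma$, but not on the small parameter $\eta\in(0,\gamma)$. Call $f:\R^{n-1}\to[0,\infty)$ {\it admissible} if it is smooth, radial, supported in $\{|v|\le\eta\}$, and its Hessian satisfies $\|D^2f\|\le\gamma/(4\eta)$ in the operator norm. Then $|\nabla f|\le\gamma/4$ and $f\le\gamma\eta/4$. Define
\[
N(x)=\gamma|M_\eta x|+x_nf(x'/x_n),\qquad\Phi(x)=|x|^2+N(x),\qquad K_f=\{\Phi\le1\},
\]
where the term containing $f$ is taken to be zero for $x_n\le0$. That term is supported in the cone $U=\{|x'|\le\eta x_n\}$. The body $K_0$, corresponding to $f=0$, is origin-symmetric.

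\begin{lemma}\label{spindle}
For admissible $f$, the set $K=K_f$ is a smooth body of revolution in $\KK(1-\gamma,1)$, and $\rho_{K}(-e_n)-\rho_K(e_n)\ge f(0)/4$. For $|t|\le\eta$ and all $\xi\in S^{n-1}$,
\[
A''_{K,\xi}(t)\le-c .
\]
If, in addition, $n=3$, $|\xi_3|\le\eta$ and $\eta$ is small enough, then
\[
A''_{K,\xi}(t)\le-c\log(1/\eta).
\]
\end{lemma}

\begin{proof}
For $|v|\le\eta$, the Hessian of $\gamma\sqrt{|v|^2+\eta^2}$ is at least $\gamma/(2\sqrt2\,\eta)$ times the identity. So $v\mapsto N(v,1)$ is convex, and by homogeneity $N$ is convex on $\{x_n>0\}$. Outside $U$ it equals $\gamma|M_\eta x|$. Thus $N$ is smooth with non-negative Hessian away from the origin, and so it is convex on $\R^n$. Also $|\nabla N|\le2\gamma$, and hence $0\le N\le2\gamma$ on the sphere. Solving $\Phi=1$ along rays gives
\begin{equation}\label{P}
\rho_K(\theta)=P(N(\theta)),\qquad P(a)=\sqrt{1+a^2/4}-a/2 .
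\end{equation}
On $[0,1]$ we have $1-a/2\le P(a)\le1$ and $P'\le-1/4$. This proves the first sentence of the lemma.

Fix $\xi$ and $|t|\le\eta$. Write $y=y_K(t,\theta)$, $x=t\xi+y\theta$, and $w=\partial_tx=\xi+y_t\theta$. Then $3/4\le1-2\gamma\le y\le1$, so
\begin{equation}\label{transversal}
1\le\langle\nabla\Phi(x),\theta\rangle\le3,\qquad|\langle\nabla\Phi(x),\xi\rangle|\le4\gamma .
\end{equation}
Differentiating $\Phi(x)=1$ twice in $t$, we find $|y_t|\le4\gamma$ and
\[
-y_{tt}=\frac{2|w|^2+D^2N(x)[w,w]}{\langle\nabla\Phi(x),\theta\rangle}\ge\frac{2+D^2N(x)[w,w]}3 .
\]
Since $(n-2)y_t^2\le16n\gamma^2\le1/4$, formula (\ref{polar}) gives
\begin{equation}\label{second}
\begin{split}
A''_{K,\xi}(t)&=\int_{S^{n-1}\cap\xi^\perp}y^{n-3}\big(yy_{tt}+(n-2)y_t^2\big)\,d\theta\\
&\le-c\int_{S^{n-1}\cap\xi^\perp}\big(1+D^2N(x)[w,w]\big)\,d\theta .
\end{split}
\end{equation}
In particular, $A''_{K,\xi}(t)\le-c$.

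Now let $n=3$ and $|\xi_3|\le\eta$. Parametrize $S^2\cap\xi^\perp$ by arc length $\alpha$ so that
\begin{equation}\label{circle}
\theta_3=\sqrt{1-\xi_3^2}\,\cos\alpha,\qquad|\theta'|^2=\sin^2\alpha+\xi_3^2\cos^2\alpha .
\end{equation}
Suppose $\sin\alpha\ge4\eta$. Then $|x'|\ge y|\theta'|-\eta\ge2\eta$, so $x\notin U$. Also $|M_\eta x|\le|x'|+\eta\le\sin\alpha+3\eta\le2\sin\alpha$. Keeping only the third coordinate of the cross product, we obtain
\[
D^2N(x)[w,w]=\gamma\,\frac{|M_\eta x\times M_\eta w|^2}{|M_\eta x|^3}\ge\gamma\,\frac{\langle x\times w,e_3\rangle^2}{8\sin^3\alpha}.
\]
Here $x\times w=(y-ty_t)\,\theta\times\xi$, with $y-ty_t\ge1/2$ and
\[
\langle\theta\times\xi,e_3\rangle^2=1-\xi_3^2-\theta_3^2=(1-\xi_3^2)\sin^2\alpha .
\]
Therefore $D^2N(x)[w,w]\ge c/\sin\alpha$. Integrating over $\{\sin\alpha\ge4\eta\}$ in (\ref{second}) finishes the proof.
\end{proof}

\section{Proofs of Stability Results}

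\begin{proof}[Proof of Theorem \ref{Main}]
(i) The hypothesis and the conclusion are invariant under invertible linear maps. Taking $\varepsilon_0(n)\le\delta(n)$, we may assume by Lemma \ref{John} that $K\in\KK(\delta(n),2n)$. All constants then depend only on $n$.

If $A_{K,\xi}(2t)>A_{K,\xi}(t)$ for some $t>0$, unimodality gives $A_{K,\xi}(t)\ge A_{K,\xi}(0)$. Hence
\[
E_K(t)\le\rho(CK,IK)\le C\varepsilon\qquad\mbox{for all } t>0 .
\]
Apply Lemma \ref{key} with
\[
\begin{array}{lll}
t=\varepsilon^{1/2}&&\mbox{ if } n=2,\\
t=\varepsilon^{1/2}\ell(\varepsilon)^{-1/2},&s=\varepsilon&\mbox{ if } n=3,\\
t=\varepsilon^{1/2},&s=\varepsilon^{1/(2n-4)}&\mbox{ if } n\ge4 .
\end{array}
\]
These choices are allowed if $\varepsilon_0(n)$ is small, and each gives $\rho(K,-K)\le C\,\Omega_n(\varepsilon)$. Since $\rho_K\ge\delta(n)$, the inclusion follows.

(ii) We have $CK\subset(1+\varepsilon')IK$ with $\varepsilon'=\varepsilon/(\kappa_{n-1}r^{n-1})$, where $\kappa_{n-1}$ is the volume of the unit ball in $\R^{n-1}$. If $\varepsilon'\le\varepsilon_0(n)$, part (i) gives $\rho(K,-K)\le C(n)R\,\Omega_n(\varepsilon')$. Otherwise the same bound, with a larger constant, follows from $\rho(K,-K)\le R$. Finally, $\Omega_n(\varepsilon')\le C(n)\,\Omega_n(\varepsilon/r^{n-1})$.
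\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For every $(k+1)$-dimensional subspace $V$, the body $K\cap V$ satisfies the hypothesis of Theorem \ref{Main}(i) in $V$. Every point of $-K$ lies in such a subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Position}]
Since $\rho(K,-K)\le R$, we may assume $\tau\le\min\{1,r/32\}$. Each $A_{K,\xi}$ is non-increasing on $[\tau,\infty)$, so $E_K(\tau)=0$. Apply Lemma \ref{key} with $t=\tau$ and, if $n\ge3$, with $s=\tau^{1/(n-2)}$.
\end{proof}

For the remaining proofs, given $r<R$, we choose $\gamma$ so small that $(1-\gamma)R\ge r$. Then $RK_f\in\KK(r,R)$. Dilation by $R$ only affects constants, so we work with $K_f$ itself. We also fix a smooth radial function $\chi\ge0$ on $\R^{n-1}$, supported in the unit ball, with $\chi(0)>0$ and $\|D^2\chi\|\le\gamma/4$.

\begin{proof}[Proof of Theorem \ref{Sharp}]
For $n=2$, let $K$ be a disc of radius $(r+R)/2$ whose centre is at a small distance $\eta$ from the origin. All of its maximal sections are within distance $\eta$ of the origin, $\rho(CK,IK)\le C\eta^2$, and $\rho(K,-K)=2\eta$. This proves both parts.

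For $n\ge3$ we take $K=K_f$ for a suitable admissible $f$. Let $h=\rho_K^{n-2}-\rho_{K_0}^{n-2}$. Since $K_0$ is origin-symmetric, (\ref{first}) gives
\begin{equation}\label{hformula}
A'_{K,\xi}(0)=\frac1{n-2}\int_{S^{n-1}\cap\xi^\perp}\langle\nabla_oh(\theta),\xi\rangle\,d\theta .
\end{equation}
The function $h$ is supported in the cap $U\cap S^{n-1}$, which meets $\xi^\perp$ only if $|\xi_n|\le\eta$. For $|\xi_n|>\eta$ we therefore have $A'_{K,\xi}(0)=0$, and the central section is maximal by Brunn's theorem.

For the other directions we use the following observation. Suppose that $|A'_{K,\xi}(0)|\le a$ and $A''_{K,\xi}\le-b<0$ on $[-\eta,\eta]$, where $a/b<\eta$. Then $A'_{K,\xi}$ vanishes at a point $t(\xi)$ with
\begin{equation}\label{ab}
|t(\xi)|\le a/b,\qquad A_{K,\xi}(t(\xi))-A_{K,\xi}(0)\le a^2/b .
\end{equation}
By Brunn's theorem again, $t(\xi)$ is a point of global maximum.

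Let $n\ge4$, and take $f(v)=\eta\chi(v/\eta)$. By (\ref{P}), $|\nabla_oh|\le C$. The cap meets $\xi^\perp$ in a set of measure at most $C\eta^{n-2}$, so $|A'_{K,\xi}(0)|\le C\eta^{n-2}$. By Lemma \ref{spindle}, for small $\eta$ we may use (\ref{ab}) with $a=C\eta^{n-2}$ and $b=c$. We obtain
\[
|t(\xi)|\le C\eta^{n-2},\qquad\rho(CK,IK)\le C\eta^{2n-4},\qquad\rho(K,-K)\ge c\eta .
\]
Choosing $\eta$ with $C\eta^{2n-4}=\varepsilon$, respectively $C\eta^{n-2}=\tau$, proves (i) and (ii).

Let $n=3$. We now superimpose bumps of many widths:
\[
f(v)=\eta^3\int_{\eta^2}^{\eta}\chi\Big(\frac v\lambda\Big)\frac{d\lambda}\lambda .
\]
This function is admissible, because $\|D^2f\|\le\frac\gamma4\eta^3\int_{\eta^2}^\infty\lambda^{-3}d\lambda=\gamma/(8\eta)$. Moreover,
\[
f(0)=\chi(0)\,\eta^3\log(1/\eta),\qquad f(v)+|\nabla f(v)|\le C\eta^3\int_{|v|}^\infty\frac{d\lambda}{\lambda^2}=\frac{C\eta^3}{|v|}.
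\]
Write $N=N_0+N_1$ with $N_0(x)=\gamma|M_\eta x|$. Then $h=P(N_0+N_1)-P(N_0)$ and $|\nabla N_0|\le\gamma$, so
\[
|\nabla_oh(\theta)|\le C\big(N_1(\theta)+|\nabla N_1(\theta)|\big)\le C\eta^3/|\theta'| .
\]
As $h$ depends only on $\theta_3$, its spherical gradient is parallel to $e_3-\theta_3\theta$, a vector of length $|\theta'|$. For $\theta\in\xi^\perp$ this gives $|\langle\nabla_oh(\theta),\xi\rangle|\le C\eta^3|\xi_3|/|\theta'|^2$. In particular, $A'_{K,\xi}(0)=0$ if $\xi_3=0$. If $0<|\xi_3|\le\eta$, then by (\ref{hformula}) and (\ref{circle}),
\[
|A'_{K,\xi}(0)|\le C\eta^3\int_0^{2\pi}\frac{|\xi_3|\,d\alpha}{\sin^2\alpha+\xi_3^2\cos^2\alpha}=2\pi C\eta^3 .
\]
By Lemma \ref{spindle}, we may use (\ref{ab}) with $a=C\eta^3$ and $b=c\log(1/\eta)$. Hence
\[
|t(\xi)|\le\frac{C\eta^3}{\log(1/\eta)},\qquad\rho(CK,IK)\le\frac{C\eta^6}{\log(1/\eta)},
\]
while $\rho(K,-K)\ge c\,\eta^3\log(1/\eta)$. Choose $\eta$ so that the second bound in the display equals $\varepsilon$, respectively so that the first equals $\tau$. Then $\Omega_3(\varepsilon)$, respectively $\Lambda_3(\tau)$, is at most $C\eta^3\log(1/\eta)$, as required.
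\end{proof}

\begin{remark}
To see that Corollary \ref{Cor} is optimal, take the body $K'\subset\R^{k+1}$ from Theorem \ref{Sharp}(i), and let $K\subset\R^n$ be the body of revolution with the same meridian. Any $k$-dimensional subspace $H$ lies in a $(k+1)$-dimensional subspace $V$ containing the axis. The orthogonal projection onto $V$ maps $K$ onto $K\cap V$, which is a copy of $K'$, and maps $H+x$ isometrically onto a translate of $H$. So $K$ satisfies the hypothesis of the corollary with $C\varepsilon$ in place of $\varepsilon$, whereas $\rho(K,-K)\ge c\,\Omega_{k+1}(\varepsilon)$.
\end{remark}

It remains to treat fractional derivatives.

\begin{proof}[Proof of Theorem \ref{Fractional}]
By Lemma \ref{approx}, we may assume that $K$ and $L$ are smooth. Let $\beta=n-1-p$. Writing (\ref{RYformula}) for $\xi$ and $-\xi$, and eliminating $G_K(-\xi)$, we get
\[
i\sin(p\pi)\,G_K(\xi)=\pi\beta\Big(e^{ip\pi/2}A^{(p)}_{K,\xi}(0)-e^{-ip\pi/2}A^{(p)}_{K,-\xi}(0)\Big).
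\]
The same holds for $L$. Since $p$ is not an integer, $|G_K-G_L|\le C\varepsilon$ on the sphere, and Lemma \ref{inversion} gives
\[
\rho(K,L)\le Cs+C\varepsilon\int_{S^{n-1}}(s+|\xi_n|)^{-\beta}\,d\xi .
\]
The integral is at most $C$ if $\beta<1$, and at most $Cs^{1-\beta}$ if $\beta>1$. Taking $s=\varepsilon^q$ proves the estimate.

We now show that $q$ is optimal. If $\beta<1$, use the balls $RB$ and $(R-\eta)B$, noting that $A^{(p)}_{aB,\xi}(0)$ is a constant multiple of $a^\beta$. If $\beta>1$, let $K=K_f$ with $f(v)=\eta\chi(v/\eta)$, and let $L=K_0$. Then $\rho(K,L)\ge c\eta$ by Lemma \ref{spindle}, because $\rho_L(e_n)=\rho_K(-e_n)$. So it suffices to show that $\Delta=A_{L,\xi}-A_{K,\xi}$ satisfies $|\Delta^{(p)}(0)|\le C\eta^\beta$ for all $\xi$.

We have $K\subset L$, and $N\le2\gamma\eta$ on $U\cap S^{n-1}$. By (\ref{P}), $L\setminus K\subset e_n+2\eta B$. Consequently,
\begin{equation}\label{Delta0}
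|\Delta|\le C\eta^{n-1},\qquad\int_\R|\Delta(t)|\,dt\le C\eta^n,
\end{equation}
and $y_K(t,\theta)=y_L(t,\theta)$ whenever $|t|\le\eta$ and $|\theta-e_n|>6\eta$.

For each of the two bodies, $N$ is the composition of $M_\eta$ with a function that is independent of $\eta$, homogeneous of degree one, and smooth away from the origin. Hence $\|D^j\Phi(x)\|\le C_j\eta^{1-j}$ for $j\ge1$ and $1/2\le|x|\le1$. Let $|t|\le\eta$ and $x(t)=t\xi+y(t,\theta)\theta$. For $k\ge2$, differentiating $\Phi(x(t))=1$ a total of $k$ times expresses $\langle\nabla\Phi,\theta\rangle\,\partial_t^ky$ as a linear combination of terms
\[
D^j\Phi\big[x^{(i_1)},\ldots,x^{(i_j)}\big],\qquad j\ge2,\quad i_1,\ldots,i_j\ge1,\quad i_1+\cdots+i_j=k .
\]
By (\ref{transversal}) and induction, $|\partial_t^ky|\le C_k\eta^{1-k}$ for all $k\ge1$. The same bound then holds for $\partial_t^k(y^{n-1})$. In (\ref{polar}), only a set of $\theta$ of measure at most $C\eta^{n-2}$ contributes to $\Delta$, so
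\[
|\Delta^{(k)}(t)|\le C_k\,\eta^{n-1-k},\qquad|t|\le\eta,\quad k\ge1 .
\]
Together with (\ref{Delta0}) and Taylor's theorem, this bounds each of the three terms on the right side of (\ref{fracdef}), applied to $\Delta$, by $C\eta^{n-1-p}=C\eta^\beta$.
\end{proof}

\end{document}
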